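\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\T}{{\mathbb T}^2}
\renewcommand{\S}{{\mathbb S}^1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\operatorname{Leb}}
\title{\textbf{A Phase Transition for Mixing of Cherry Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cherry flow whose saddle has eigenvalue ratio $\ell>1$ preserves a unique non-atomic ergodic probability measure, which is the physical measure of the reversed flow. We prove that this measure can be mixing if and only if $\ell\le 2$. For $1<\ell\le2$ the mixing flows are dense, and for $\ell<2$ some of them are real-analytic. The examples have rank one. Their rotation numbers are of unbounded type, and we find the exact growth rate of the partial quotients beyond which mixing is lost.
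\end{abstract}

\section{Introduction}

\subsection{Motivation}

Cherry flows \cite{Ch} are smooth flows on the torus whose recurrent orbits fill a set that is transversally a Cantor set. Their return maps are circle maps with a flat interval. The geometry of these maps is governed by the ratio $\ell$ of the eigenvalues of the saddle. For rotation numbers of bounded type, it is degenerate when $\ell\le2$ and bounded when $\ell>2$ \cite{G,P1}. Palmisano \cite{P2} treated arbitrary rotation numbers. She proved degeneracy for $\ell\le 2$ and boundedness for $\ell\ge3$, as a step towards the ergodic theory of the flows.

The first ergodic questions have since been answered. For $\ell>1$, Saghin and Vargas \cite{SV} showed that there is exactly one ergodic probability measure $\nu$ besides the Dirac masses at the zeros. It is the physical measure of the reversed flow, with a basin of full area. This was proved in \cite{P3} for bounded type and for $\ell\geq3$, and by Yang \cite{Y} in general. The next question is whether $\nu$ is mixing, and we know of no earlier result on it.

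Area-preserving surface flows mix by shearing: the passages near a saddle stretch short transversal arcs along the flow \cite{K2,SK,U}. This mechanism is missing here. Up to a Lipschitz term, the return time is a multiple of the logarithmic derivative of the return map, so the Koebe principle bounds the stretch. One might therefore expect that Cherry flows never mix, and for almost every rotation number they do not. We show that they can mix for a different reason, and that this is possible exactly in the degenerate phase.

\subsection{Assumptions and Notations}

\paragraph{Hypotheses.}
\begin{enumerate}
\item A \emph{Cherry flow} is the flow $\varphi^s$ of a $C^\infty$ vector field $X$ on $\T$ with exactly two zeros, a hyperbolic sink and a hyperbolic saddle, and with neither closed orbits nor saddle connections.
\item The saddle has eigenvalues $\lambda_1>0>\lambda_2$, and the \emph{exponent} $\ell=|\lambda_2|/\lambda_1$ is larger than $1$.
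\item If $\ell=2$, we assume that $X$ is smoothly linearizable at the saddle after multiplication by a positive function. For other exponents no such assumption is made.
\end{enumerate}

\paragraph{Return Map.} There is a transversal circle $\S$ on which the points that do not return form the closure of an open arc $U$; see \cite{MSMM}. The return map extends to a continuous monotone map $f$ of degree one, which sends $U$ to a point $v$. Its rotation number $\rho$ is irrational. We write $a_1,a_2,\dots$ for the partial quotients of $\rho$ and $p_n/q_n$ for its convergents, so that $q_{n+1}=a_{n+1}q_n+q_{n-1}$.

\paragraph{Invariant Measure.} Let $\mu$ be the unique $f$-invariant probability measure and let $r$ be the return time. Then $r\in L^1(\mu)$ by \cite{SV}, and $(\varphi^s,\nu)$ is the special flow over $(f,\mu)$ with roof $r$. We call the Cherry flow \emph{mixing} if it is mixing with respect to $\nu$.

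\paragraph{Time Changes.} Let $\beta$ be a smooth function on $\T$ that vanishes at the saddle and is positive elsewhere. For $t\ge0$, the field $X_t=X/(1+t\beta)$ has the same return map as $X$. Its return time is
\[
r_t=r+tb,\qquad b(x)=\int_0^{r(x)}\beta(\varphi^s x)\,ds .
\]
Both $r$ and $b$ have positive infimum.

\paragraph{Basic Notations.} As in \cite{G,P2}, $\underline i$ stands for $f^i(U)$. It is a point if $i>0$ and an arc otherwise. We put $S_ig=\sum_{m<i}g\circ f^m$. The constants $c,C>0$, and those implicit in $O$, $\lesssim$ and $\asymp$, may depend on $X$ and $\beta$ but not on the level $n$. The level is always taken large.

\subsection{Discussion and Statement of the Results}

\begin{theorem}\label{A}
\begin{enumerate}
\item If $\ell>2$, no Cherry flow with exponent $\ell$ is mixing.
\item If $1<\ell\le2$, mixing Cherry flows with exponent $\ell$ exist, and they are $C^\infty$-dense among the Cherry flows with that exponent. If $\ell<2$, there are real-analytic ones.
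\end{enumerate}
\end{theorem}

Thus the geometric phase transition is also an ergodic one. Theorem \ref{A} follows from two more precise statements. For $1<\ell\le2$ define
\[
\Lambda(n)=\begin{cases} \dfrac{-\log(\ell-1)}{\log \ell}\; n & \text{if } \ell<2,\\[2mm] \log_2 n & \text{if } \ell=2.\end{cases}
\]

\begin{theorem}\label{B}
A Cherry flow is not mixing in each of the following cases:
\begin{enumerate}
\item $\ell>2$;
\item $\rho$ is of bounded type, or some integer $\ge2$ occurs infinitely often among the $a_n$;
\item $\ell\le2$, $a_n\to\infty$ and $\limsup a_n/\Lambda(n)>1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{C}
Let $X$ generate a Cherry flow with $1<\ell\le2$ and $\limsup a_n/\Lambda(n)\le1$. Assume that $a_n/\log n\to\infty$ if $\ell<2$, and that $\liminf a_n/\log n>0$ if $\ell=2$. Then, for every $\beta$ as above and almost every $t\ge0$, the flow of $X_t$ is mixing and has rank one.
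\end{theorem}

Case (2) of Theorem \ref{B} covers almost every $\rho$. Case (3) shows that the upper bound in Theorem \ref{C} is sharp. For example, let $\ell<2$ and $a_n\sim\gamma n$ with $\gamma>0$. If $\gamma\le-\log(\ell-1)/\log\ell$, then almost every time change mixes, and otherwise none does. By Ryzhikov's theorem on mixing flows of rank one \cite{R}, the flows of Theorem \ref{C} are mixing of all orders and have minimal self-joinings.

The mechanism is as follows. At level $n$ an orbit makes $a_{n+1}$ close passages near the saddle. In the degenerate phase its distances from the stable manifold satisfy $z_{k+1}\asymp z_k^\ell$ in a suitable unit. The delays are proportional to $\log(1/z_k)$, so their differences form a geometric progression. The flow is then a cutting and stacking construction with these delays as spacers. After about $\Lambda(n)$ terms the progression drops to order one, and the remaining passages have almost equal delays. This explains the threshold.

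The idea of obtaining mixing by averaging over spacers comes from Ornstein \cite{O} and Adams \cite{Ad}; see also \cite{CS}. Rank one flows with exponential spacers were considered by Prikhod'ko \cite{Pr}. Fayad \cite{F} built differentiable mixing flows of rank one over translations of $\T$. In those works the spacers, or the roof, are designed for the purpose. Here the saddle imposes them, and a single real parameter replaces Ornstein's independent choices.

Our non-mixing criterion is the classical one of Kochergin and Katok \cite{K1,Ka}. The recurrence in Section 3 is a two-sided version of the inequalities of \cite{G,P2}. We derive it from the derivative along the orbit of $v$, an idea that goes back to \cite{VT}. It includes the range $2<\ell<3$, which we need and which \cite{P2} does not cover.

We do not decide whether the lower bounds on $a_n$ in Theorem \ref{C} can be weakened, or whether exceptional values of $t$ really occur.

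\section{Technical Tools}

\subsection{The Return Map and the Return Time}

Put $\kappa=1/\lambda_1$. The following facts are proved in the Appendix.

\begin{proposition}\label{local}
There is a $C^3$ coordinate on $\S$ in which $f$ is $C^3$ with $f'>0$ outside $\overline U$, and in which a point at a small distance $x$ to the right (left) of $U$ is mapped to $v+x^\ell$ (to $v-x^\ell$). On the arc $\S\setminus\overline U$ the functions
\[
b,\qquad r+\kappa\log\dist(\cdot,U),\qquad r+\frac{\kappa}{\ell-1}\log f'
\]
are Lipschitz.
\end{proposition}

We use this coordinate throughout, with $\S$ of length one.

\subsection{Continued Fractions and Partitions}

Let $I_n$ be the short closed arc between $U$ and $\underline{-q_n}$, and put
\[
\delta_n=|I_n|,\qquad d_n=\dist(\underline{q_n},U),\qquad \theta_n=\mu(I_n)=|q_n\rho-p_n| .
\]
The arcs $I_n$ lie alternately on the two sides of $U$, and $\underline{q_n}\in I_{n-1}$. We have
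\begin{equation}\label{theta}
q_n\theta_{n-1}+q_{n-1}\theta_n=1,\qquad \frac1{a_{n+1}+2}\le q_n\theta_n\le\frac1{a_{n+1}} .
\end{equation}
The arcs $f^{-i}(I_{n-1})$, $0\le i<q_n$, are disjoint. The $i$-th one lies between $\underline{-i}$ and $\underline{-i-q_{n-1}}$. We use two known results, which hold for every irrational $\rho$.

\begin{proposition}\label{known}
\begin{enumerate}
\item \emph{(\cite[pp.~606--607]{G}; see also \cite[Section 2.2]{P2}.)} For $0\le i<q_n$, each of the two preimages of $U$ adjacent to $f^{-i}(I_{n-1})$ has length at least $c|f^{-i}(I_{n-1})|$. Moreover $\max_i|f^{-i}(I_{n-1})|\to0$.
\item \emph{(\cite{P2}.)} If $\ell\le2$, then $d_n/d_{n-2}\to0$.
\end{enumerate}
\end{proposition}

\subsection{Distortion Techniques}

Let $J_n=f^{-(q_n-1)}(I_{n-1})$. This arc contains $v$.

\begin{lemma}\label{dist}
Let $x,y\in J_n$ and $0\le i<q_n$. Then each of
\[
\frac{|f^ix-f^iy|}{|f^i(J_n)|},\quad \Big|\log\frac{Df^i(x)}{Df^i(y)}\Big|,\quad |S_ir(x)-S_ir(y)|,\quad |S_ib(x)-S_ib(y)|
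\]
is at most $C|x-y|/|J_n|$.
\end{lemma}

\begin{proof}
Let $T$ be the union of $J=J_n$ and the two adjacent preimages of $U$. The map $f^i$ is a diffeomorphism on $T$, and $\sum_{m<i}|f^m(T)|\le2$. By Proposition \ref{known}(1), $f^i(T)$ contains a definite scaled neighborhood of $f^i(J)$. Apply the Koebe principle \cite[Chapter IV]{MS} to a neighborhood of half this size. We obtain a definite scaled neighborhood $J'$ of $J$ on which
\[
Df^i\asymp|f^i(J)|/|J|\qquad\text{for all } i<q_n .
\]
This gives the first bound.

The Schwarzian derivative $\mathcal Sf$ is negative near $U$, so it is bounded above. Hence, on $J'$,
\[
\mathcal Sf^i=\sum_{m<i}(\mathcal Sf\circ f^m)(Df^m)^2\le C|J|^{-2}.
\]
The function $w=(Df^i)^{-1/2}$ is comparable to a constant $w_0$ on $J'$. It satisfies $w''=-\frac12(\mathcal Sf^i)w\ge-Cw_0|J|^{-2}$. Adding a quadratic term makes it convex, and so $|w'|\le Cw_0/|J|$ on $J$. This is the second bound. The last two follow from the first two, from Proposition \ref{local} and from $\sum_m|f^m(J)|\le1$.
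\end{proof}

\section{The Distances of the Close Returns}

\subsection{Some Technical Lemmas}

Fix $n$ and write $a=a_{n+1}$. On the side of $U$ that contains $I_{n-1}$, we take the distance to $U$ as coordinate. Thus $I_{n-1}=[0,x_0]$ with $x_0=\delta_{n-1}$. This arc contains the preimages
\[
\underline{-q_{n-1}-jq_n}=(x_j,x_j'),\qquad 1\le j\le a,
\]
where $x_0>x_1>\dots>x_a=\delta_{n+1}$. The arcs $L_j=[x_j',x_{j-1}]$ between them are preimages of $I_n$ of order less than $q_{n+1}$. Hence $\mu(L_j)=\theta_n$. Proposition \ref{known}(1) gives $|L_j|\lesssim x_j'$, so \emph{any two points of $L_j$ are comparable}. Finally,
\[
z_k:=\underline{kq_n}\in L_{a-k+1}\qquad(1\le k\le a).
\]
In particular $z_1=d_n$ and $z_a\asymp x_0$.

Place $v$ at the origin and choose the sign so that $f(x)=x^\ell$ on $I_{n-1}$. Then $J_n=[-\delta_n^\ell,x_1^\ell]$. The map $\Psi=f^{q_n-1}:J_n\to[0,x_0]$ is increasing, and $\Psi(0)=d_n$. On $[0,x_1]$ we have
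\[
F(x):=f^{q_n}(x)=\Psi(x^\ell),\qquad F(z_k)=z_{k+1}\quad(1\le k<a).
\]
Define the unit of length $\xi_n$ and the number $Y_n$ by
\[
\xi_n^{1-\ell}=Df^{q_n-1}(v),\qquad Y_n=\log(\delta_{n-1}/\xi_n).
\]
By Lemma \ref{dist}, $\Psi'\asymp\xi_n^{1-\ell}$ on $J_n$. Together with Proposition \ref{known}(1), applied to $J_n$, this gives
\begin{equation}\label{basic}
F(x)-d_n\asymp\xi_n^{1-\ell}x^\ell,\qquad d_n\asymp\xi_n^{1-\ell}\delta_n^\ell,\qquad
(x_1')^\ell-x_1^\ell\gtrsim|J_n|\asymp\xi_n^{\ell-1}x_0 .
\end{equation}

\begin{lemma}\label{cascade}
We have $Y_n\ge-C$ and
\[
\log(z_k/\xi_n)=\ell^{k-a}Y_n+O(1)\qquad(1\le k\le a).
\]
\end{lemma}

\begin{proof}
Measure lengths in the unit $\xi_n$. The last part of \eqref{basic} gives $x_0^\ell\gtrsim x_0$, so $x_0\gtrsim1$. The first part gives $z_{k+1}\le z_1+Cz_k^\ell$. If $z_1$ were below a suitable constant, induction would give $z_k\le2z_1$ for all $k\le a$. This would contradict $z_a\asymp x_0\gtrsim1$. So $z_k\ge z_1\gtrsim1$, and therefore $z_{k+1}\asymp z_k^\ell$. Now solve $\log z_k=\ell^{-1}\log z_{k+1}+O(1)$ backwards from $\log z_a=Y_n+O(1)$.
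\end{proof}

\begin{lemma}\label{derivative}
Let $m_n=\min\{a,\log_\ell(2+|Y_n|)\}$. Then $(F^{a-1})'(z_1)\asymp\ell^{m_n}\delta_{n-1}/d_n$.
\end{lemma}

\begin{proof}
Again take $\xi_n$ as unit. Fix a large constant $M$ such that $z_k\ge M/2$ implies $z_{k+1}\ge2z_k$. Let $k_0$ be the number of $k\in[1,a-1]$ with $z_k\le M$. By Lemma \ref{cascade}, $a-1-k_0=m_n+O(1)$.

For $k_0<k<a$, Lemma \ref{dist} gives
\[
\frac{z_kF'(z_k)}{z_{k+1}}=\ell\,\frac{z_k^\ell\,\Psi'(z_k^\ell)}{\Psi(z_k^\ell)-\Psi(0)}\Big(1-\frac{z_1}{z_{k+1}}\Big)
=\ell\,\exp O\Big(\frac{z_{k+1}}{z_a}+\frac{z_1}{z_{k+1}}\Big).
\]
The errors have bounded sum, since these $z_k$ grow geometrically. Hence
\[
\prod_{k_0<k<a}F'(z_k)\asymp\ell^{m_n}z_a/z_{k_0+1}.
\]
This finishes the proof if $k_0=0$.

If $k_0\ge1$, then $z_1\asymp z_{k_0+1}\asymp1$, and it remains to prove that $(F^{k_0})'(z_1)\asymp1$. The function $\log F'$ has bounded variation on $[z_1,z_{k_0}]$, and $F'(z_{k_0})\asymp1$. Therefore
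\[
(F^{k_0})'(z_1)\asymp\frac{z_{k_0+1}-z_{k_0}}{z_2-z_1}.
\]
The denominator is $\asymp z_1^\ell\asymp1$, and the numerator is bounded above. If $k_0<a-1$, the numerator is at least $M/2$, by the choice of $M$. If $k_0=a-1$, then $x_0\asymp1$, and the numerator is at least $x_1'-x_1$. This is $\gtrsim1$ by \eqref{basic}.
\end{proof}

\subsection{Analysis of the Recurrence}

Put $W_n=\log(d_{n-1}/\xi_n)$ and $e_n=\log(d_n/\xi_n)$.

\begin{lemma}\label{rec}
We have
\begin{align}
e_n&=\ell^{1-a_{n+1}}Y_n+O(1),\label{r1}\\
Y_n&=W_n-(1-1/\ell)e_{n-1}+O(1),\label{r2}\\
(\ell-1)W_{n+1}&=W_n+(\ell-2)e_n+m_n\log\ell+O(1).\label{r3}
\end{align}
In particular $-C\le e_n\le Y_n+O(1)\le W_n+O(1)$.
\end{lemma}

\begin{proof}
Relation \eqref{r1} is Lemma \ref{cascade} with $k=1$. By \eqref{basic}, $\log(\delta_{n-1}/\xi_{n-1})=e_{n-1}/\ell+O(1)$, which gives \eqref{r2}.

Since $q_{n+1}-1=(q_n-1)+(a-1)q_n+q_{n-1}$, the chain rule gives
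\[
\xi_{n+1}^{1-\ell}=\xi_n^{1-\ell}\cdot(F^{a-1})'(z_1)\cdot Df^{q_{n-1}}(z_a).
\]
We have $f(z_a)\in f(I_{n-1})\subset J_{n-1}$. So the last factor is comparable to $\delta_{n-1}^{\ell-1}\xi_{n-1}^{1-\ell}\asymp d_{n-1}/\delta_{n-1}$. Lemma \ref{derivative} now yields
\[
(\xi_n/\xi_{n+1})^{\ell-1}\asymp\ell^{m_n}d_{n-1}/d_n .
\]
This is \eqref{r3}, because $\log(\xi_n/\xi_{n+1})=W_{n+1}-e_n$ and $\log(d_{n-1}/d_n)=W_n-e_n$.
\end{proof}

\begin{proposition}\label{growth}
\begin{enumerate}
\item If $\ell>2$, then $Y_n$ is bounded.
\item If $\ell\le2$ and $a_n\to\infty$, then $\log_\ell Y_n\sim\Lambda(n)$ and $\log(1/d_n)\le C^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\alpha=(\ell-2)/(\ell-1)$ and $\sigma=1-1/\ell$. Both lie in $(0,1)$. Write $E_n$ for any quantity that is $O(\log(2+|W_n|))$. Relation \eqref{r3} reads
\[
W_{n+1}=(1-\alpha)W_n+\alpha e_n+E_n\le W_n+E_n .
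\]
By \eqref{r1} and \eqref{r2}, $e_{n+1}\le W_{n+1}-\sigma e_n+C$. Therefore
\[
W_{n+2}\le W_{n+1}-\alpha\sigma e_n+E_n=(1-\alpha)W_n+\alpha(1-\sigma)e_n+E_n\le(1-\alpha\sigma)W_n+E_n .
\]
So $W_n$ is bounded, and so is $Y_n$.

(2) We have $\log(d_{n-1}/d_n)=W_n-e_n\le W_n+C$. Proposition \ref{known}(2) thus gives $\limsup W_n=\infty$. Since $a_n\to\infty$, we also have $e_n=o(1)W_n+O(1)$.

Let $\ell<2$. By \eqref{r3}, $(\ell-1)W_{n+1}\ge(1-o(1))W_n-C$. This forces $W_n\to\infty$. Then \eqref{r3} gives $W_{n+1}/W_n\to1/(\ell-1)$, and \eqref{r2} gives $Y_n\sim W_n$.

Let $\ell=2$. Now $W_{n+1}=W_n+m_n\log2+O(1)$. Hence $W_{n-1}\le W_n+C$, and so $Y_n=(1+o(1))W_n+O(1)$. When $n$ and $W_n$ are both large, $m_n$ is large, and so $W_{n+1}\ge W_n+1$. On the other hand $m_n\le\log_2(C+W_n)$. It follows that $n\lesssim W_n\lesssim n\log n$.

In both cases $\log_\ell Y_n\sim\Lambda(n)$. The bound on $d_n$ follows by summing $\log(d_{m-1}/d_m)\le W_m+C$.
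\end{proof}

\section{Proof of Theorem \ref{B}}

\begin{lemma}\label{nonmix}
Suppose that for infinitely many $n$ there is a set $A_n\subset[0,x_1]\subset I_{n-1}$ with $q_n\mu(A_n)\ge c$, any two points of which are comparable. Then the flow is not mixing.
\end{lemma}

\begin{proof}
For $x\in A_n$ we have $f(x)\in J_n$. By Proposition \ref{local} and Lemma \ref{dist},
\[
S_{q_n}r(x)=r(x)+S_{q_n-1}r(fx)=\tau_n+O(1),
\]
where $\tau_n\to\infty$ does not depend on $x$.

Let $0\le i<q_n$ and $f^i(y)=x\in A_n$. Both $y$ and $f^{q_n}y$ lie in $f^{-i}(I_{n-1})$. On this arc $S_ir$ is the difference of two sums controlled by Lemma \ref{dist}, so it has bounded oscillation. Hence
\[
S_{q_n}r(y)-S_{q_n}r(x)=S_ir(y)-S_ir(f^{q_n}y)=O(1).
\]
On the set $E_n=\bigcup_{i<q_n}f^{-i}(A_n)$ we therefore have $|S_{q_n}r-\tau_n|\le C$, and $f^{q_n}$ is uniformly close to the identity. Moreover $\mu(E_n)\ge c$.

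Consider the points $w=\varphi^sy$ with $y\in E_n$ and $0\le s\le\inf r$. They form a set whose $\nu$-measure is bounded below. For each of them, the pair $(w,\varphi^{\tau_n}w)$ is within $o(1)$ of the compact set
\[
Z=\{(w,\varphi^sw):w\in\T,\ |s|\le C\}.
\]
So every weak limit of $(\mathrm{id},\varphi^{\tau_n})_*\nu$ charges $Z$. But $(\nu\times\nu)(Z)=0$, because $\mu$ has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose first that $a_n=1$ for all large $n$. Take for $A_n$ the arc $L_1$ of level $n+2$. It lies in $I_{n+1}=[0,x_1]$ and has measure $\theta_{n+2}\asymp1/q_n$.

Otherwise we use levels with $a=a_{n+1}\ge2$. By \eqref{theta}, $q_n\mu(L_j)\ge1/(a+2)$. By Lemma \ref{cascade}, the points $x\in L_j$ satisfy
\[
\log(x/\xi_n)=\ell^{1-j}Y_n+O(1).
\]
In case (1), $Y_n$ is bounded, and we take $A_n=L_2\cup\dots\cup L_a$. In case (2), we take $A_n=L_2$ along a subsequence on which $a$ is constant. In case (3), we take the union of the $L_j$ with $j\ge2+\log_\ell Y_n$. By Proposition \ref{growth}(2), these form a definite proportion of all the $L_j$ for infinitely many $n$. Lemma \ref{nonmix} applies in every case.
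\end{proof}

\section{Proof of Theorem \ref{C}}

\paragraph{Standing assumption.} The hypotheses of Theorem \ref{C} hold. In particular $a_n\to\infty$. Since we may rescale $\beta$, it is enough to treat $t\in[0,1]$. We write $(\varphi^s_t,\nu_t)$ for the special flow with roof $r_t$, and $\bar r_t=\int r_t\,d\mu$. All estimates are uniform in $t$.

\subsection{Towers and Delays}

We keep the notation of Section 3. Proposition \ref{growth} gives
\begin{equation}\label{aY}
a\le(1+o(1))\log_\ell Y_n .
\end{equation}
Let $\eta_n=x_1/x_0$. Since $x_1\asymp z_{a-1}$, Lemma \ref{cascade} gives $\eta_n\asymp e^{-(1-1/\ell)Y_n}$. Thus $a\eta_n\to0$. Put
\[
B_n=\Psi^{-1}([0,x_1])\subset J_n,\qquad h_n=S_{q_n-1}r_t(v).
\]
The arc $B_n$ has length $\asymp\eta_n|J_n|$. It contains the points $f^{kq_n}v$ for $0\le k\le a-2$. By Lemma \ref{dist},
\begin{equation}\label{close}
|f^ix-f^iv|+|S_ir_t(x)-S_ir_t(v)|\le C\eta_n\qquad(x\in B_n,\ 0\le i<q_n).
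\end{equation}

We have $\mu(B_n)=\theta_{n-1}-\theta_n$, so $q_n\mu(B_n)\to1$ by \eqref{theta}. The disjoint arcs $f^i(B_n)$, $0\le i\le q_n-2$, therefore have total measure tending to one. Integrating $r_t$ over them gives $\mu(B_n)h_n\to\bar r_t$. Consequently
\[
h_n\sim\bar r_tq_n,\qquad h_{n+1}\sim a\,h_n,
\]
and the embedded flow tower
\[
\mathcal T_n=\{\varphi^s_tx:\ x\in B_n,\ 0\le s\le h_n-1\}
\]
has $\nu_t$-measure tending to one.

The orbit of $v$ enters this tower at the times $H_k=S_{kq_n}r_t(v)$, $0\le k\le a-2$. For $j\ge1$ and $0\le k,k'\le a-2-j$, define
\[
D_{j,k,k'}=\sum_{i=1}^j\big(r(z_{k'+i})-r(z_{k+i})\big).
\]
These numbers do not depend on $t$. Given $j$, we call $k$ \emph{regular} if $Y_n\ell^{k+j-a}\ge a^2$. By \eqref{aY}, all but $o(a)$ values of $k$ are regular.

\begin{lemma}\label{delays}
Uniformly in the indices:
\begin{enumerate}
\item $H_{k+1}-H_k>h_n$ and $H_{k+j}-H_k=jh_n+o(h_{n-1})$;
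\item $(H_{k'+j}-H_{k'})-(H_{k+j}-H_k)=D_{j,k,k'}+o(1)$;
\item if $k'<k$ and $k$ is regular, then $D_{j,k,k'}\asymp Y_n\ell^{k+j-a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{close},
\[
H_{k+1}-H_k=h_n+r_t(z_{k+1})+O(\eta_n).
\]
We have $\sum_ir_t(z_i)\lesssim a\log(1/d_n)\le C^n$. On the other hand $h_n^{1/n}\to\infty$, because $a_n\to\infty$. This proves (1).

The function $b$ is Lipschitz, so it varies by $O(\eta_n)$ on $(0,x_1]$. Since $a\eta_n\to0$, this proves (2).

By Proposition \ref{local} and Lemma \ref{cascade}, $r(z_i)=-\kappa\log\xi_n-\kappa\ell^{i-a}Y_n+O(1)$. Therefore
\[
D_{j,k,k'}=\kappa Y_n\ell^{-a}(\ell^k-\ell^{k'})\sum_{i=1}^j\ell^i+O(a),
\]
which proves (3).
\end{proof}

\subsection{The Central Part of the Proof}

Let $r_*=\inf r$. On the special flow we use the test functions
\[
\phi(x,s)=u(x)\psi(s),\qquad u\text{ Lipschitz},\quad\psi\in C^\infty_c(0,r_*),\quad\int\psi=0,
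\]
with $u$ and $\psi$ real. Fix a countable family of these, with the $u$'s dense among continuous functions and the $\psi$'s dense among the mean-zero functions in $L^2(0,r_*)$. A function that is orthogonal to all their translates under the flow is constant along almost every orbit. By ergodicity it is constant. So the translates span a dense subspace of the mean-zero functions in $L^2(\nu_t)$, for every $t$.

To prove mixing it is thus enough to show, for one such $\phi$ and almost every $t$, that
\[
\Gamma_t(T)=\int\phi\cdot(\phi\circ\varphi_t^T)\,d\nu_t\longrightarrow0\qquad(T\to\infty).
\]
From now on constants may depend on $\phi$. The function $\Gamma_t$ is even, bounded and Lipschitz.

Let $G(s)=\phi(\varphi_t^sv)$. Since $\phi(\varphi^s_tx)=\sum_iu(f^ix)\psi(s-S_ir_t(x))$, estimate \eqref{close} gives
\begin{equation}\label{shadow}
|\phi(\varphi_t^sx)-G(s)|\le C\eta_n\qquad(x\in B_n,\ 0\le s\le h_n).
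\end{equation}
So $\phi$ and each of its translates are approximated in $L^2$ by functions of the height in $\mathcal T_n$. This says that \emph{the flow has rank one}, for every $t$.

Define
\[
\varepsilon_n(t)^2=\max_{1\le j\le a-2}\ \frac1{a^2}\Big|\sum_{0\le k,k'\le a-2-j}\Gamma_t(D_{j,k,k'})\Big| .
\]

\begin{proposition}\label{criterion}
For $h_n<T\le h_{n+1}$ we have $|\Gamma_t(T)|\le C\big(\varepsilon_n(t)+\varepsilon_{n+1}(t)\big)+o(1)$.
\end{proposition}

\begin{proof}
Let $G_n=G\,1_{[0,h_n]}$ and
\[
R_n(\tau)=\frac1{h_n}\int G_n(s+\tau)G_n(s)\,ds .
\]
This function is even and bounded, and it vanishes for $|\tau|\ge h_n$. Recall that $\nu_t(\mathcal T_n)\to1$ and $h_{n-1}=o(h_n)$. So \eqref{shadow} gives
\begin{equation}\label{short}
\Gamma_t(\tau)=R_n(\tau)+o(1)\qquad\text{uniformly for }|\tau|\le h_{n-1}.
\end{equation}
We claim that
\begin{equation}\label{step}
\sup_\tau|R_{n+1}(\tau)-R_n(\tau)|\le C\varepsilon_n(t)+o(1).
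\end{equation}

The intervals $[H_k,H_k+h_n]$, $0\le k\le a-2$, are disjoint. They cover $[0,h_{n+1}]$ up to a set of length $o(h_{n+1})$. By \eqref{shadow}, $G_{n+1}$ differs from $\sum_kG_n(\cdot-H_k)$ by a function whose squared $L^2$ norm is $o(h_{n+1})$. Hence, uniformly in $\tau$,
\[
R_{n+1}(\tau)=\frac1a\sum_{k,k'}R_n(\tau-H_{k'}+H_k)+o(1).
\]
The terms with $k'=k$ contribute $R_n(\tau)+o(1)$. Group the other terms according to $j=k'-k$. By Lemma \ref{delays}(1), at most three values of $j$ contribute for a given $\tau$. By symmetry it is enough to consider $j>0$. Put $\Delta_k=H_{k+j}-H_k$. The Cauchy--Schwarz inequality gives
\begin{align*}
\Big|\frac1a\sum_kR_n(\tau-\Delta_k)\Big|^2
&=\Big|\frac1{h_n}\int G_n(s+\tau)\,\frac1a\sum_kG_n(s+\Delta_k)\,ds\Big|^2\\
&\le\frac{R_n(0)}{a^2}\sum_{k,k'}R_n(\Delta_{k'}-\Delta_k).
\end{align*}
By Lemma \ref{delays}(1),(2) and \eqref{short}, $R_n(\Delta_{k'}-\Delta_k)=\Gamma_t(D_{j,k,k'})+o(1)$. This proves \eqref{step}.

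Now let $h_n<T\le h_{n+1}$. Then $R_n(T)=0$, and $\Gamma_t(T)=R_{n+2}(T)+o(1)$ by \eqref{short}. Apply \eqref{step} twice.
\end{proof}

\subsection{The Choice of the Time Change}

We first show that, as a function of $t$, the correlation at time $T$ oscillates on the scale $1/T$.

\begin{lemma}\label{osc}
For large $T$ there are functions $g_T$ on $[0,1]$ with $\sup_t|\bar r_t\Gamma_t(T)-g_T(t)|\to0$ as $T\to\infty$, such that
\[
|g_T|\le C,\qquad|g_T'|\le CT,\qquad\Big|\int_Ig_T\Big|\le\frac CT\quad\text{for every interval }I\subset[0,1].
\]
\end{lemma}

\begin{proof}
Let $\omega(\tau)=\int\psi(s)\psi(s+\tau)\,ds$. This function is smooth, is supported in $(-r_*,r_*)$ and has integral zero. So it has a primitive $\Omega$ that is also supported in $(-r_*,r_*)$. We have
\[
\bar r_t\Gamma_t(T)=\sum_N\int u\cdot(u\circ f^N)\ \omega(T-S_Nr-tS_Nb)\,d\mu .
\]
For given $x$ and $t$, at most two terms are non-zero, and they have $N\le CT$.

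Let $g_T$ be the sum over $N\ge N_0=\lceil T/(2\bar r_1)\rceil$. The omitted terms vanish unless $S_{N_0}r_1(x)\ge T-r_*$. By the ergodic theorem, the measure of this set tends to zero.

In the remaining non-zero terms, $S_Nb\asymp N\asymp T$. This gives the bounds on $g_T$ and $g_T'$. A primitive of $g_T$ is
\[
-\sum_{N\ge N_0}\int u\cdot(u\circ f^N)\,\frac{\Omega(T-S_Nr-tS_Nb)}{S_Nb}\,d\mu ,
\]
and it is $O(1/T)$.
\end{proof}

The next lemma is the usual martingale estimate for lacunary sums.

\begin{lemma}\label{azuma}
Given $A\ge1$ and $0<\epsilon<1$, there is $c>0$ with the following property. Let $T\ge1$, and let $g_1,\dots,g_M$ be $C^1$ functions on $[0,1]$ with
\[
|g_i|\le A,\qquad|g_i'|\le AT\ell^i,\qquad\Big|\int_Ig_i\Big|\le\frac A{T\ell^i}\quad\text{for every interval }I.
\]
Then $\Leb\{|\sum_ig_i|>\epsilon M\}\le c^{-1}e^{-cM}$.
\end{lemma}

\begin{proof}
Put $\delta=\epsilon/(4A)$. Let $\mathbb E_i$ be the conditional expectation on the dyadic partition whose mesh lies in $(\frac12\delta T^{-1}\ell^{-i},\delta T^{-1}\ell^{-i}]$. Then $|g_i-\mathbb E_ig_i|\le\epsilon/4$. For $i>p$ we also have $|\mathbb E_{i-p}g_i|\le2A\ell^{-p}/\delta$. Fix $p$ so that this is at most $\epsilon/4$.

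As $i>p$ runs through a residue class modulo $p$, the functions $\mathbb E_ig_i-\mathbb E_{i-p}g_i$ are martingale differences bounded by $2A$. Apply Azuma's inequality to each class. The first $p$ functions contribute at most $pA$, which is less than $\epsilon M/4$ for large $M$.
\end{proof}

\begin{proposition}\label{prob}
For every $\epsilon>0$ there is $c>0$ such that, for large $n$,
\[
\Leb\{t\in[0,1]:\varepsilon_n(t)>\epsilon\}\le e^{-ca_{n+1}}.
\]
\end{proposition}

\begin{proof}
Since $\Gamma_t$ is even, the sum that defines $\varepsilon_n$ equals
\begin{equation}\label{regsum}
2\sum_{k'}\ \sum_{k>k',\ k\text{ regular}}\Gamma_t(D_{j,k,k'})+o(a^2).
\end{equation}
Fix $j$ and $k'$. The indices $k$ of the inner sum are consecutive integers, and $D_{j,k,k'}\asymp Y_n\ell^{k+j-a}\ge a^2$. By Lemma \ref{osc}, we may replace each term by $g_{D_{j,k,k'}}(t)/\bar r_t$, with a total error $o(a)$. The functions $g_{D_{j,k,k'}}$ satisfy the hypotheses of Lemma \ref{azuma}, and we add zero functions to reach $M=a$. So the inner sum is at most $\epsilon^2a/4$ in absolute value, outside a set of measure $Ce^{-ca}$. There are at most $a^2$ pairs $(j,k')$, and this factor is absorbed by decreasing $c$.
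\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
By Proposition \ref{criterion}, it is enough to show that $\varepsilon_n(t)\to0$ for almost every $t$. If $\ell<2$, then $a_n/\log n\to\infty$, and this follows from Proposition \ref{prob} and the Borel--Cantelli lemma.

Let $\ell=2$. Now $a_n\asymp\log n\asymp\log Y_n$, and the bounds of Proposition \ref{prob} need not be summable. Fix $\epsilon>0$, and call a level $m$ \emph{bad} if $\varepsilon_m(t)>\epsilon$. For some $\alpha\in(0,1)$, a large level $m$ is bad with probability at most $m^{-2\alpha}$. Hence $\sum_{m\text{ bad}}m^{\alpha-1}<\infty$ for almost every $t$. Fix such a $t$. The number of bad levels up to $M$ is then $O(M^{1-\alpha})$.

Consider an inner sum in \eqref{regsum} at level $n$. Each of its times $D=D_{j,k,k'}$ satisfies $a^2\lesssim D\lesssim Y_n$. So $D\in(h_m,h_{m+1}]$ for some $m$ that tends to infinity with $n$ and is at most $M=C\log Y_n\lesssim a$. The times $D$ are comparable to a geometric progression in $k$. A given $m$ therefore accounts for at most
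\[
C+C\log(h_{m+1}/h_m)\lesssim\log M
\]
values of $k$. It follows that, for all but $O(M^{1-\alpha}\log M)=o(a)$ values of $k$, neither $m$ nor $m+1$ is bad. For these $k$, Proposition \ref{criterion} gives $|\Gamma_t(D)|\le C\epsilon+o(1)$.

Thus $\limsup\varepsilon_n(t)^2\le C\epsilon$, with $C$ independent of $\epsilon$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Proof of Theorem \ref{A}}

The first claim is case (1) of Theorem \ref{B}.

Let $1<\ell\le2$. Let $\mathcal R$ be the set of $\rho$ whose partial quotients, for large $n$, are $a_n=\lfloor\sqrt n\rfloor$ if $\ell<2$ and $a_n=\lfloor\log_2n\rfloor$ if $\ell=2$. The set $\mathcal R$ is dense, and its elements satisfy the hypotheses of Theorem \ref{C}.

The classical construction gives Cherry flows with a linear saddle of any prescribed exponent \cite{MSMM}. Let $X$ generate any Cherry flow with exponent $\ell$. In a collar just before $\S$, choose coordinates in which $X=\partial_y$. Put $Z=\chi(y)\partial_x$, where $\chi$ is a bump function of integral one. The field $X+\omega Z$ has the same saddle as $X$, and its return map is $f+\omega$.

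The rotation number of $f+\omega$ is continuous in $\omega$. Since $\rho(f)$ is irrational, it is not constant near $\omega=0$. So it belongs to $\mathcal R$ for some arbitrarily small values of $\omega$. Apply Theorem \ref{C} to such a field, and take $t$ small. This proves existence and density.

Finally let $\ell<2$. Approximate $X$ and $Z$ in the $C^1$ topology by trigonometric polynomial fields $\tilde X$ and $\tilde Z$ that have the same $1$-jets at the two zeros of $X$. The phase portrait on the torus cut along $\S$ is structurally stable. So, for $\omega$ in a fixed interval around $0$, the fields $\tilde X+\omega\tilde Z$ have return maps of the same kind, with exponent $\ell$. For a close enough approximation their rotation number is still not constant, so it takes a value in $\mathcal R$. Apply Theorem \ref{C} with a real-analytic $\beta$. \qed

\section{Appendix}

We prove Proposition \ref{local}. By the normal form theorem \cite{IY}, for any $k$ there are $C^k$ coordinates on a neighborhood $[-1,1]^2$ of the saddle in which $X=\varrho V$. Here $\varrho>0$, $\varrho(0)=\lambda_1$, and
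\[
V=x\,\partial_x-y\big(\ell+P(x^py^q)\big)\partial_y,\qquad P(0)=0 .
\]
We may take $P=0$ if $\ell$ is irrational. We may do so also if $\ell=2$, by hypothesis. In the remaining cases $\ell=p/q$ in lowest terms, so $p\ge3$. We fix $k$ large. We may assume that the returning orbits enter at the points $(x_*,\pm1)$ with $x_*>0$, and leave through $\{x=1\}$.

If $P\neq0$, the monomial $w=x^py^q$ satisfies $\dot w=-qwP(w)$ along $V$. Hence $w(s)=w_0\,\Theta(w_0,w_0s)$, where $\Theta$ is smooth and $\Theta(0,0)=1$. The orbit of $(x_*,\pm1)$ is therefore the graph
\[
y=\pm(x_*/x)^\ell\,\Theta\big(w_0,w_0\log(x/x_*)\big)^{1/q},\qquad w_0=(\pm1)^qx_*^p .
\]
If $P=0$, the same formula holds with $\Theta=1$. At the exit, $y=\pm\zeta_\pm(x_*)^\ell$, where
\[
\zeta_\pm(x_*)=x_*\,\Theta(w_0,-w_0\log x_*)^{1/p}.
\]
Since $p\ge3$, the map $\zeta_\pm$ is $C^3$ up to $x_*=0$, and $\zeta_\pm'(0)=1$. Transport the coordinates $\zeta_\pm$ to the endpoints of $U$, and transport the coordinate $y$ on $\{x=1\}$ to $v$. These three points are distinct, so the local coordinates extend to a $C^3$ coordinate on $\S$. It has the required form.

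Next, let $\gamma$ be a sufficiently smooth function that vanishes at the saddle. We claim that its integral along $V$, from $(x_*,\pm1)$ to the exit, is Lipschitz in $x_*$. Put
\[
Q(x,y)=\int_0^x\gamma(s,0)\frac{ds}s-\frac1\ell\int_0^y\gamma(0,s)\frac{ds}s .
\]
The function $\gamma-VQ$ vanishes on both axes, so it equals $xy\tilde\gamma$ with $\tilde\gamma$ of class $C^1$. The integral of $VQ$ is the difference of two values of $Q$, and this is $C^1$ in $x_*$. The remaining integral is $\int_{x_*}^1y\,\tilde\gamma(x,y)\,dx$. The formula for the orbit gives $|\partial y/\partial x_*|\lesssim x_*^{\ell-1}x^{-\ell}$. So the derivative of this integral is bounded by
\[
C+C\int_{x_*}^1x_*^{\ell-1}x^{-\ell}\,dx\le C',
\]
because $\ell>1$. This proves the claim.

Apply the claim to $\gamma=\beta/\varrho$ and to $\gamma=1/\varrho-\kappa$. The passage along $V$ takes time $\log(1/x_*)$, and the parts of the orbit outside the chart contribute $C^1$ functions. It follows that $b$ and $r+\kappa\log\dist(\cdot,U)$ are Lipschitz. The last assertion follows because $\log f'-(\ell-1)\log\dist(\cdot,U)$ is Lipschitz. \qed

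\begin{thebibliography}{99}
\bibitem{Ad} T. Adams, Smorodinsky's conjecture on rank-one mixing, \emph{Proc. Amer. Math. Soc.} 126 (1998), 739--744.
\bibitem{Ch} T. M. Cherry, Analytic quasi-periodic curves of discontinuous type on a torus, \emph{Proc. London Math. Soc.} 44 (1938).
\bibitem{CS} D. Creutz and C. E. Silva, Mixing on a class of rank-one transformations, \emph{Ergodic Theory Dynam. Systems} 24 (2004).
\bibitem{F} B. Fayad, Rank one and mixing differentiable flows, \emph{Invent. Math.} 160 (2005), 305--340.
\bibitem{G} J. Graczyk, L. B. Jonker, G. \'Swi\k{a}tek, F. M. Tangerman and J. J. P. Veerman, Differentiable circle maps with a flat interval, \emph{Comm. Math. Phys.} 173 (1995), 599--622.
\bibitem{IY} Yu. S. Il'yashenko and S. Yu. Yakovenko, Finitely-smooth normal forms of local families of diffeomorphisms and vector fields, \emph{Russian Math. Surveys} 46 (1991).
\bibitem{Ka} A. Katok, Interval exchange transformations and some special flows are not mixing, \emph{Israel J. Math.} 35 (1980).
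\bibitem{K1} A. V. Kochergin, On the absence of mixing in special flows over the rotation of a circle and in flows on a two-dimensional torus, \emph{Dokl. Akad. Nauk SSSR} 205 (1972).
\bibitem{K2} A. V. Kochergin, On mixing in special flows over a shifting of segments and in smooth flows on surfaces, \emph{Mat. Sb.} 96 (1975).
\bibitem{MSMM} M. Martens, S. van Strien, W. de Melo and P. Mendes, On Cherry flows, \emph{Ergodic Theory Dynam. Systems} 10 (1990).
\bibitem{MS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.
\bibitem{O} D. Ornstein, On the root problem in ergodic theory, \emph{Proc. Sixth Berkeley Symposium}, Vol. II (1972).
\bibitem{P1} L. Palmisano, A phase transition for circle maps and Cherry flows, \emph{Comm. Math. Phys.} 321 (2013); arXiv:1203.6301.
\bibitem{P2} L. Palmisano, Unbounded regime for circle maps with a flat interval, \emph{Discrete Contin. Dyn. Syst.} 35 (2015); arXiv:1403.7794.
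\bibitem{P3} L. Palmisano, On physical measures for Cherry flows, arXiv:1410.6269.
\bibitem{Pr} A. A. Prikhod'ko, On flat trigonometric sums and ergodic flow with simple Lebesgue spectrum, arXiv:1002.2808.
\bibitem{R} V. V. Ryzhikov, Mixing, rank, and minimal self-joining of actions with an invariant measure, \emph{Sb. Math.} 75 (1993), 405--427.
\bibitem{SV} R. Saghin and E. Vargas, Invariant measures for Cherry flows, \emph{Comm. Math. Phys.} 317 (2013); arXiv:1110.1117.
\bibitem{SK} Ya. G. Sinai and K. M. Khanin, Mixing for some classes of special flows over rotations of the circle, \emph{Funct. Anal. Appl.} 26 (1992).
\bibitem{U} C. Ulcigrai, Mixing of asymmetric logarithmic suspension flows over interval exchange transformations, \emph{Ergodic Theory Dynam. Systems} 27 (2007).
\bibitem{VT} J. J. P. Veerman and F. M. Tangerman, Scalings in circle maps (I), \emph{Comm. Math. Phys.} 134 (1990).
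\bibitem{Y} J. Yang, Cherry flow: physical measures and perturbation theory, \emph{Ergodic Theory Dynam. Systems} 37 (2017); arXiv:1502.06179.
\end{thebibliography}

\end{document}
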